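# Groups acting on degenerations of Gaussian graphical models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The group acting on a Gaussian graphical model gives a lower bound on the sample size, and an upper bound on the breakdown point, of equivariant estimators. For most graphs this group is small and the bounds say little. We show that they become exact, for all graphs and all estimators, when they are applied to the limits of the model under linear changes of coordinates. Every model has such a limit that is a transformation family. Let $q^*$ be the largest sample size that equivariant estimators need in these transitive limits. We prove that the concentration matrix can be estimated from $n$ observations, $t$ of which are replaced by arbitrary outliers, with an affine invariant error that is bounded uniformly over the model, if and only if $n\ge 2t+q^*$. A trimmed maximum likelihood estimator attains this bound. The results hold for all linear concentration models. For graphs, $q^*$ is monotone under taking minors, and it can be arbitrarily large even when three observations suffice for the maximum likelihood estimator to exist.

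## 1. Introduction and results

How many observations are needed to estimate a Gaussian graphical model, and how many of them may be corrupted?

The first question goes back to Dempster (1972). It is usually read as asking for the *maximum likelihood threshold*, the least sample size for which the maximum likelihood estimator (MLE) exists with probability one; see Buhl (1993), Uhler (2012), Gross and Sullivant (2018), Blekherman and Sinn (2019) and Bernstein et al. (2024). Existence, however, says nothing about accuracy. The minimax rate in total variation is known [Devroye, Mehrabian and Reddad (2020)], but it is informative only when there are more observations than parameters.

Draisma, Kuhnt and Zwiernik (2013), henceforth DKZ, approached both questions through the group of the model. They found the sample size at which equivariant estimators exist, bounded their breakdown point, and asked whether a sensible estimator attains the bound. In this paper we determine exactly which sample sizes and numbers of outliers allow estimation with uniformly bounded error. The answer is given by the bounds of DKZ, applied to certain limits of the model.

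Write $\mathcal S_m$ for the real symmetric $m\times m$ matrices. Put $\langle A,B\rangle=\operatorname{tr}(A^TB)$ and $|A|^2=\langle A,A\rangle$. A *model* is a linear subspace $L\subseteq\mathcal S_m$ that contains a positive definite matrix. Its positive definite elements form the cone $L^+$, and its positive semidefinite elements form the closure $\bar L^+$. For $K\in L^+$, let $P_K$ be the law of an $m\times n$ matrix $\mathbf X$ with independent $\mathcal N(0,K^{-1})$ columns. The graphical model of a graph $\mathcal G$ on $[m]$ is the space $\mathcal S_{\mathcal G}$ of matrices that vanish at the nonedges.

The group $\mathrm{GL}_m(\mathbb R)$ acts by $g\cdot K=g^{-T}Kg^{-1}$. Let $G(L)$ be the stabilizer of $L$. We call $L$ *transitive* if $G(L)$ acts transitively on $L^+$, so that the model is a transformation family. Let $q(L)$ be the least $n$ for which there is a $G(L)$-equivariant map into $L^+$, defined on a $G(L)$-stable set of $n$-samples of full measure.

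For a graph, write $j\preccurlyeq i$ if the closed neighborhood of $j$ contains that of $i$, and put ${\downarrow}i=\{j: j\preccurlyeq i\}$. DKZ proved that
$$q(\mathcal S_{\mathcal G})=\max_i|{\downarrow}i|,$$
and that an equivariant estimator has breakdown point at most $\lceil (n-q+1)/2\rceil/n$ at a generic sample. The model is transitive if and only if every edge joins comparable vertices [Letac and Massam (2007); DKZ, Theorem 5.1].

Our running example is the cycle $C_4$ with edges $12,23,34,41$. No two of its vertices are comparable, so $q=1$.

### 1.1. Degenerations

A *degeneration* of $L$ is a model $L'$ that is a limit, in the Grassmannian, of subspaces $g_j\cdot L$ with $g_j\in\mathrm{GL}_m(\mathbb R)$. In particular, $L'$ must contain a positive definite matrix. A degeneration of a degeneration is again a degeneration.

For $C_4$, view the matrices as quadratic forms and substitute $x_1=u$ and $x_2=u+\varepsilon v$. As $\varepsilon\to0$, the model tends to the span of
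$$u^2,\quad uv,\quad v^2,\quad ux_3,\quad ux_4,\quad x_3^2,\quad x_3x_4,\quad x_4^2 .$$
This is the model of a triangle with a pendant edge. It describes the regime in which the first two variables are almost perfectly correlated. Unlike $C_4$, it is transitive, and it has $q=3$. Our first result is that a transitive limit always exists.

**Theorem 1.1.** *Every model has a transitive degeneration.*

We can therefore define
$$q^*(L):=\max\{q(L') : L'\text{ is a transitive degeneration of }L\}.$$
For a graph we write $q^*(\mathcal G)$. The degenerations of a graphical model need not be graphical.

### 1.2. Sample size and robustness

We measure errors by the $\mathrm{GL}_m(\mathbb R)$-invariant metric
$$\delta(K,K')=\min\{r\ge 0: e^{-r}K\preceq K'\preceq e^{r}K\}.$$
Thus $\delta\le r$ means that the variance of every linear combination of the variables is correct up to a factor $e^r$.

An *estimator* is a Borel map $T$ from samples to positive definite matrices. It need not be equivariant or take values in $L$. Where it is undefined, its error is infinite. Its *error under $t$ outliers* is
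$$e_t(T;\mathbf x,K)=\sup\{\delta(T(\mathbf y),K):\mathbf y\text{ differs from }\mathbf x\text{ in at most }t\text{ columns}\}.$$
This is a universally measurable function of $\mathbf x$.

For $H\subseteq[n]$, let $\hat K_H$ be the MLE based on the columns in $H$. The *trimmed MLE* $T_t$ is the $\hat K_H$ of largest determinant among all $H$ with $|H|=n-t$. Ties are resolved by averaging, and $T_t$ is undefined if one of these $\hat K_H$ does not exist. It is $G(L)$-equivariant, and $T_0$ is the MLE. For the complete graph it is the centered version of the minimum covariance determinant estimator of Rousseeuw (1985).

**Theorem 1.2.** *Let $L$ be a model, and let $n\ge1$ and $t\ge0$.*

(a) *If $n\ge 2t+q^*(L)$, then*
$$\sup_{K\in L^+}\mathbb E_K\, e_t(T_t;\mathbf X,K)<\infty .$$
*For $t=0$, the MLE $\hat K$ also has uniformly bounded risk under Stein's loss $\operatorname{tr}(K\hat K^{-1})-\log\det(K\hat K^{-1})-m$.*

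(b) *If $n<2t+q^*(L)$, then for every estimator $T$ and every $r<\infty$,*
$$\inf_{K\in L^+}P_K\big(e_t(T;\mathbf X,K)\le r\big)=0 .$$

Taking $t=0$, the minimax risk is finite if and only if $n\ge q^*$. The same condition decides whether there are confidence balls of fixed radius with a positive confidence level. Whenever any estimator achieves either property, the MLE does.

Define the *uniform breakdown point* of $T$ as $t/n$, where $t$ is the least number for which $e_t$ fails to be bounded in probability uniformly over $L^+$. For $n\ge q^*$, Theorem 1.2 says that the best uniform breakdown point is exactly
$$\frac1n\left\lceil\frac{n-q^*+1}{2}\right\rceil .$$
This is the bound of DKZ with $q^*$ in place of $q$. For $C_4$ we will find $q^*=3$.

For an equivariant estimator in a transitive model, the law of $e_t$ does not depend on $K$, and uniformity is automatic. In other models it is essential. Without it, the question of DKZ has a positive answer for every graph, for a simple reason.

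**Proposition 1.3.** *Let $\mathcal G$ be a graph and $q=\max_i|{\downarrow}i|$. For each $n\ge q$ there is an equivariant estimator with breakdown point $\lceil(n-q+1)/2\rceil/n$ at generic samples. For each fixed $K$, it equals the MLE with probability tending to one as $n\to\infty$.*

By Theorem 1.2, no estimator keeps this level of protection uniformly over the model when $n<2\lfloor (n-q)/2\rfloor+q^*$.

### 1.3. Other descriptions of $q^*$

The *generic completion rank* $\operatorname{gcr}(L)$ is the least $n$ for which some $\mathbf x\in\mathbb R^{m\times n}$ makes the map $A\mapsto A\mathbf x$ injective on $L$. It is the algebraic upper bound of Uhler (2012) on the maximum likelihood threshold, and it can be strictly larger than that threshold [Blekherman and Sinn (2019)]. The difference disappears when all degenerations are taken into account.

**Theorem 1.4.** *For a model $L$ and $n\ge1$, the following are equivalent:*

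1. *$n\ge q^*(L)$;*
2. *every degeneration $L'$ of $L$ has $\operatorname{gcr}(L')\le n$;*
3. *in every degeneration of $L$, the MLE exists for at least one $n$-sample;*
4. *there is a constant $\kappa$ such that for every positive semidefinite $\Sigma$ some $\mathbf y\in\mathbb R^{m\times n}$ satisfies*
$$\langle A,\Sigma\rangle\le\langle A,\mathbf y\mathbf y^T\rangle\le\kappa\langle A,\Sigma\rangle\qquad\text{for all }A\in\bar L^+. \tag{1}$$

Condition 4 involves neither limits nor probability. It says that, as seen by the model, every covariance matrix is within a constant factor of one of rank at most $n$. Since it is a first-order sentence over the reals, $q^*(\mathcal G)$ is computable.

### 1.4. Graph minors

With $\kappa=1$, condition 4 defines the *Gram dimension* $\operatorname{gd}(\mathcal G)$ of Laurent and Varvitsiotis (2014), which is at most the treewidth plus one. A related parameter is $\nu^=(\mathcal G)$, introduced by van der Holst (2003) following Colin de Verdière (1998). It is the largest dimension of the kernel $W$ of a matrix in $\bar{\mathcal S}^+_{\mathcal G}$ such that every quadratic form on $W$ is the restriction of an element of $\mathcal S_{\mathcal G}$. The latter condition is the strong Arnold property.

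**Theorem 1.5.** *If $\mathcal H$ is a minor of $\mathcal G$, then $q^*(\mathcal H)\le q^*(\mathcal G)$. Moreover,*
$$\nu^=(\mathcal G)\le q^*(\mathcal G)\le\operatorname{gd}(\mathcal G).$$

**Corollary 1.6.**

(a) *For a decomposable graph, $q^*$ is the size of the largest clique.*

(b) *For $k\le3$, we have $q^*(\mathcal G)\le k$ if and only if $\mathcal G$ has no $K_{k+1}$ minor. We have $q^*(\mathcal G)\le4$ if and only if $\mathcal G$ has no $K_5$ or $K_{2,2,2}$ minor.*

(c) *For each fixed $k$, the graphs with $q^*\le k$ are characterized by finitely many excluded minors and can be recognized in polynomial time.*

(d) *The $N\times N$ grid has $\lfloor N/2\rfloor\le q^*\le N+1$. A class of graphs has bounded $q^*$ if and only if it has bounded treewidth.*

For instance, take the $100\times100$ grid and $n=40$. The MLE exists almost surely, since grids have maximum likelihood threshold $3$. The estimator of Proposition 1.3 tolerates $19$ outliers at a generic sample. Yet no estimator has uniformly bounded error, even when there are no outliers at all.

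### Organization of the paper

Section 2 proves Theorem 1.1. Section 3 shows that conditions 2–4 of Theorem 1.4 are equivalent. Section 4 proves Theorem 1.2, completes Theorem 1.4 and proves Proposition 1.3. Section 5 treats graphs. We end with examples and open problems.

## 2. Transitive degenerations

Let $\mathcal D(L)$ be the set of degenerations of $L$ that contain the identity matrix $I$. It is a closed subset of the Grassmannian, and hence compact. For $K\in L^+$, it contains the *standardized copy* $K^{1/2}\cdot L$, in which $K$ has become $I$.

Two standardized copies differ by an orthogonal matrix exactly when the two concentration matrices lie in the same $G(L)$-orbit. So $\mathcal D(L)/\mathrm O(m)$ can be viewed as a compactification of the orbit space $L^+/G(L)$ studied by DKZ. The idea of renormalizing a convex cone at a moving base point and passing to a limit goes back to Benzécri (1960).

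We use four standard facts about semialgebraic sets; see van den Dries (1998, Chapters 4 and 6) and Bochnak, Coste and Roy (1998).

- **(F1)** If $Z\neq\emptyset$, then $\dim(\bar Z\setminus Z)<\dim Z$.
- **(F2)** If a semialgebraic map has fibers of dimension $j$ over every point of a semialgebraic set $Y$, then the preimage of $Y$ has dimension $j+\dim Y$.
- **(F3)** From each member of a semialgebraic family of nonempty sets one can choose a point semialgebraically, in such a way that the point depends only on the set.
- **(F4)** A semialgebraic map on an open set is real analytic on a dense open subset.

### 2.1. Coarsely dense subsets of a cone

For a convex cone $C$, write $C^\circ$ for its relative interior, and write $s\le s'$ if $s'-s\in C$. The following lemma will be used twice.

**Lemma 2.1.** *Let $C$ be a closed, pointed, semialgebraic convex cone, and let $Z\subseteq C^\circ$ be semialgebraic. Suppose there is a $\kappa\geq 1$ such that for each $s\in C^\circ$ some $z\in Z$ satisfies $s\le z\le\kappa s$. Then $\dim Z=\dim C$.*

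*Proof.* We use induction on $\dim C$, the case $C=\{0\}$ being trivial. Put $\partial C=C\setminus C^\circ$ and $Z'=\bar Z\cap\partial C$. The set $\partial C$ is the disjoint union of the sets $F^\circ$, where $F$ runs over the proper faces of $C$.

Fix such a face and a point $s\in F^\circ$. Choose $s_j\in C^\circ$ tending to $s$, and $z_j\in Z$ with $s_j\le z_j\le\kappa s_j$. The $z_j$ are bounded because $C$ is closed and pointed. Any limit point $z$ lies in $\bar Z$ and satisfies $s\le z\le\kappa s$.

The elements $z-s$ and $\kappa s-z$ of $C$ have their sum in $F$, so both lie in $F$. In particular $z\in F^\circ$. Hence $Z'\cap F^\circ$ satisfies the hypothesis of the lemma in the cone $F$, and by induction
$$\dim (Z'\cap F^\circ)=\dim F^\circ .$$

Two points $s,s'$ lie in the same $F^\circ$ if and only if $s\le\lambda s'$ and $s'\le\lambda s$ for some $\lambda>0$. This relation is semialgebraic. By (F3), the sets $F^\circ$ are therefore the fibers of a semialgebraic map on $\partial C$. Its restriction to $Z'$ has the same image and fibers of the same dimensions. By (F2),
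$$\dim Z'=\dim\partial C=\dim C-1.$$
Since $Z'\subseteq\bar Z\setminus Z$, (F1) gives $\dim Z\geq\dim C$. ∎

### 2.2. Minimal orbits

*Proof of Theorem 1.1.* The orbits of $\mathrm{GL}_m(\mathbb R)$ on the Grassmannian are semialgebraic. By (F1) and homogeneity, each orbit is open in its closure, and the other orbits in that closure have smaller dimension. In particular orbits are locally compact, so the map from the group onto an orbit is open.

Among the degenerations of $L$, choose a model $M$ whose orbit has the least dimension. Then every degeneration of $M$ lies in the orbit of $M$. We show that $M$ is transitive.

Fix $K_0\in M^+$ and put $Z=G(M)\cdot K_0$. We claim that $\delta(K,Z)$ is bounded for $K\in M^+$. Suppose instead that $\delta(K_j,Z)\to\infty$, and put $g_j=K_j^{1/2}$. After passing to a subsequence, $g_j\cdot M$ converges in $\mathcal D(M)$. Its limit is $h\cdot M$ for some $h$. As the orbit map is open, we can write $g_j\cdot M=h_j\cdot M$ with $h_j\to h$. Then $\gamma_j=h_j^{-1}g_j$ lies in $G(M)$, and
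$$\delta(K_j,Z)\le\delta(\gamma_j\cdot K_j,K_0)=\delta(h_j^{-1}\cdot I,K_0).$$
The right-hand side is bounded, which is a contradiction.

The set $Z$ is semialgebraic and is stable under positive scalars. By the claim, it satisfies the hypothesis of Lemma 2.1 in the cone $\bar M^+$. So $Z$ has an interior point in $M$, and being an orbit, it is open. Since $K_0$ was arbitrary, all orbits in the connected set $M^+$ are open. Hence there is only one. ∎

## 3. Low-rank approximation

We recall the basic facts about the MLE [see Uhler (2012)]. For a positive semidefinite matrix $S$, the function $\log\det K-\langle K,S\rangle$ attains its maximum on $L^+$ if and only if $\langle A,S\rangle>0$ for all nonzero $A\in\bar L^+$. The maximizer $\hat K$ is then unique, and
$$\langle A,\hat K^{-1}\rangle=\langle A,S\rangle\qquad\text{for all }A\in L. \tag{2}$$
For a sample $\mathbf x$ we take $S=\mathbf x\mathbf x^T/n$. Thus the MLE fails to exist exactly when $A\mathbf x=0$ for some nonzero $A\in\bar L^+$.

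**Proposition 3.1.** *Conditions 2, 3 and 4 of Theorem 1.4 are equivalent.*

*Proof.* It is clear that 2 implies 3.

*4 implies 2.* Condition 4 is invariant under $\mathrm{GL}_m(\mathbb R)$. We first show that it passes to limits. Let $L_j\to L'$, where $L'$ is a model and each $L_j$ satisfies 4 with the same $\kappa$. Fix $\Sigma$, and let $\mathbf y_j$ satisfy (1) in $L_j$. Every $A\in L'^+$ is a limit of matrices $A_j\in L_j^+$. The upper bound in (1) for one such sequence shows that the $\mathbf y_j$ are bounded. A limit point satisfies (1) for all $A\in L'^+$, and by continuity for all $A\in\bar L'^+$.

Now let $\pi$ be the orthogonal projection onto a degeneration $L'$, and let $C$ be the image under $\pi$ of the positive semidefinite cone. Because $L'$ contains a positive definite matrix, $C$ has a compact base. So $C$ is closed and pointed. It spans $L'$, and it is the dual cone of $\bar L'^+$. Therefore (1) reads
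$$\pi(\Sigma)\le\pi(\mathbf y\mathbf y^T)\le\kappa\,\pi(\Sigma)$$
in the order of $C$.

Apply Lemma 2.1 to the set of points of $C^\circ$ of the form $\pi(\mathbf y\mathbf y^T)$. It shows that the polynomial map $\mathbf y\mapsto\pi(\mathbf y\mathbf y^T)$ has full-dimensional image in $L'$. By Sard's theorem, its differential is surjective at some $\mathbf x$. The adjoint of this differential is $A\mapsto2A\mathbf x$, which is therefore injective on $L'$.

*3 implies 4.* Suppose that 4 fails. For each $j$, there is a $\Sigma_j$ for which (1) has no solution with $\kappa=j$. The matrices $\Sigma$ for which it does have a solution form a closed set, so we may take $\Sigma_j$ positive definite. By (2), we may even take $\Sigma_j=K_j^{-1}$ with $K_j\in L^+$.

In the standardized copy $L_j=K_j^{1/2}\cdot L$, inequality (1) with $\Sigma=I$ and $\kappa=j$ then has no solution. Pass to a subsequence for which $L_j\to L'\in\mathcal D(L)$. By 3, some $\mathbf x$ satisfies $\langle A,\mathbf x\mathbf x^T\rangle>0$ for all nonzero $A\in\bar L'^+$. By compactness, there is a $c>0$ such that for all large $j$,
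$$c\operatorname{tr}A\le\langle A,\mathbf x\mathbf x^T\rangle\le|\mathbf x|^2\operatorname{tr}A\qquad\text{for all }A\in\bar L_j^+ .$$
Then $\mathbf x/\sqrt c$ solves (1) in $L_j$ with $\Sigma=I$ and $\kappa=|\mathbf x|^2/c$. For large $j$ this is a contradiction. ∎

Let $k(L)$ be the least $n$ for which these conditions hold. They continue to hold for larger $n$, and they hold for $n=m$. By condition 2,
$$k(L)=\max\{\operatorname{gcr}(L'):L'\text{ is a degeneration of }L\}. \tag{3}$$

## 4. Existence and robustness of estimators

We first prove Theorem 1.2 with $k=k(L)$ in place of $q^*(L)$. In Section 4.3 we deduce that the two numbers agree.

Throughout, we use that the statements are invariant under changes of coordinates. An estimator $T$ for $L$ gives the estimator $\mathbf x\mapsto g\cdot T(g^{-1}\mathbf x)$ for $g\cdot L$, with the same errors. This operation sends the trimmed MLE to the trimmed MLE.

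### 4.1. The trimmed MLE

For $L'\in\mathcal D(L)$ and $\mathbf x\in\mathbb R^{m\times k}$, put
$$\sigma(L',\mathbf x)=\min\{|A\mathbf x|^2:A\in L',\ |A|=1\}.$$
Write $\log^+=\max(\log,0)$.

**Lemma 4.1.** *If $\Xi$ is a standard Gaussian $m\times k$ matrix, then*
$$\sup_{L'\in\mathcal D(L)}\mathbb E\log^+\big(1/\sigma(L',\Xi)\big)<\infty .$$

*Proof.* Let $d=\dim L$. Let $f_{L'}(\mathbf x)$ be the determinant of the quadratic form $A\mapsto|A\mathbf x|^2$ on $L'$, computed in an orthonormal basis. This is a nonnegative polynomial of degree at most $2d$ in $\mathbf x$, and its coefficients depend continuously on $L'$. By (3), it is never the zero polynomial. Since $\mathcal D(L)$ is compact, $\mathbb Ef_{L'}(\Xi)\ge c$ for some $c>0$ and all $L'$.

The inequality of Carbery and Wright (2001, Theorem 8) states that a nonzero polynomial $f$ of degree at most $D$ satisfies
$$P\big(|f(\Xi)|\le\varepsilon\,\mathbb E|f(\Xi)|\big)\le CD\varepsilon^{1/D},$$
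with an absolute constant $C$. It follows that $\mathbb E\log^+(1/f_{L'}(\Xi))$ is bounded uniformly in $L'$.

Finally, all eigenvalues of the quadratic form are at most $|\mathbf x|^2$. Its smallest eigenvalue therefore satisfies $\sigma(L',\mathbf x)\ge f_{L'}(\mathbf x)/|\mathbf x|^{2(d-1)}$, and the lemma follows. ∎

*Proof of Theorem 1.2(a), with $k$ in place of $q^*$.* After standardizing, the model is some $L'\in\mathcal D(L)$ and the true parameter is $I$. So $\mathbf X$ is standard Gaussian. Let $\sigma$ be the minimum of $\sigma(L',\mathbf X_J)$ over all sets $J$ of $k$ columns. By Lemma 4.1, $\sigma>0$ almost surely, and $\mathbb E\log^+(1/\sigma)$ is bounded independently of $L'$.

Let $\mathbf y$ differ from $\mathbf X$ in at most $t$ columns, and let $|H|=n-t$. As $n-2t\ge k$, the set $H$ contains a set $J$ of $k$ unaltered columns. For nonzero $A\in\bar L'^+$ we get
$$\langle A,\mathbf y_H\mathbf y_H^T\rangle\ \ge\ \langle A,\mathbf X_J\mathbf X_J^T\rangle\ \ge\ \frac{|A\mathbf X_J|^2}{|A|}\ \ge\ \sigma|A| .$$
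Hence $\hat K_H$ exists. Taking $A=\hat K_H$ and using (2), we find
$$|\hat K_H|\le nm/\sigma. \tag{4}$$

There is also a set $H_0$ of $n-t$ unaltered columns. Comparing the likelihoods of $\hat K_{H_0}$ and $I$ on these columns gives $\log\det\hat K_{H_0}-m\ge-|\mathbf X|^2$. So each $H$ that maximizes the determinant has
$$\log\det\hat K_H\ge-|\mathbf X|^2. \tag{5}$$

Inequality (4) bounds all eigenvalues of $\hat K_H$ from above, and then (5) bounds them from below. These bounds are preserved by averaging. Therefore
$$e_t(T_t;\mathbf X,I)\le|\mathbf X|^2+m\log^+(nm/\sigma),$$
and the right-hand side has uniformly bounded expectation.

For $t=0$, equation (2) with $A=I$ gives $\operatorname{tr}\hat K^{-1}=|\mathbf X|^2/n$. Stein's loss then equals $|\mathbf X|^2/n+\log\det\hat K-m$, and (4) bounds it by the same quantity. ∎

### 4.2. The lower bound

The argument of Davies and Gather (2005), used by DKZ, needs a group element that fixes part of the sample and moves the parameter far away. In general no such element exists. We replace it by priors that are far apart but give almost the same law to part of the sample.

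We need a standard fact on convergence in total variation, whose proof we include.

**Lemma 4.2.** *Let $\Omega\subseteq\mathbb R^a$ be open, and let $F_\varepsilon:\Omega\to\mathbb R^b$ converge to $F_0$ in $C^1$ on compact sets. Suppose that the differential of $F_0$ is surjective almost everywhere. Then, for every absolutely continuous probability measure on $\Omega$, its images under $F_\varepsilon$ converge in total variation to its image under $F_0$.*

*Proof.* Taking images does not increase total variation. By approximation in $L^1$ and a partition of unity, it suffices to treat a continuous density that is compactly supported in a small ball around a regular point of $F_0$.

Choose a linear map $\lambda$ such that $(F_0,\lambda)$ has invertible differential at this point. If the ball is small, then for small $\varepsilon$ the maps $(F_\varepsilon,\lambda)$ are diffeomorphisms from the ball onto their images, and they converge in $C^1$. By the change of variables formula, the image densities converge at every point of the image of $(F_0,\lambda)$. They all have the same integral, so they converge in $L^1$ by Scheffé's argument. Now project onto $\mathbb R^b$. ∎

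*Proof of Theorem 1.2(b), with $k$ in place of $q^*$.* Put $j=\max(n-2t,0)$, so that $j<k$.

*Step 1: priors on a degeneration.* Suppose first that $j\ge1$. Condition 3 fails for sample size $j$. So there is an $L'\in\mathcal D(L)$ in which the MLE exists for no $j$-sample. By (F3), there is a semialgebraic map $u\mapsto A(u)$ on $\mathbb R^{m\times j}$ with
$$A(u)\in\bar L'^+,\qquad\operatorname{tr}A(u)=1,\qquad A(u)u=0 .$$
By (F4), there is an open ball $\mathcal U$ on which $A$ is analytic and has constant rank. The orthogonal projection $\Pi(u)$ onto $\ker A(u)$ is then analytic on $\mathcal U$.

For $\tau\ge2$, put $K_\tau(u)=I+\tau A(u)\in L'^+$. Its largest eigenvalue lies in $[1+\tau/m,\,1+\tau]$. Let $\mu_\tau$ be the law of a $j$-sample with parameter $K_\tau(U)$, where $U$ is uniform on $\mathcal U$.

We claim that $\mu_\tau$ converges in total variation as $\tau\to\infty$. Put $\varepsilon=\tau^{-1/2}$. Then $\mu_\tau$ is the law of $F_\varepsilon(U,\Xi)$, where $\Xi$ is an independent standard Gaussian $m\times j$ matrix and
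$$F_\varepsilon(u,\xi)=K_\tau(u)^{-1/2}\xi=\Pi(u)\xi+\varepsilon\big(\varepsilon^2I+A(u)+\Pi(u)\big)^{-1/2}\big(I-\Pi(u)\big)\xi .$$
As $A(u)+\Pi(u)$ is positive definite, this expression is analytic in $(\varepsilon,u,\xi)$, also at $\varepsilon=0$.

The limit $F_0(u,\xi)=\Pi(u)\xi$ satisfies $F_0(u,u)=u$. Its differential is therefore surjective at the points $(u,u)$. Since $F_0$ is analytic on a connected domain, the differential is surjective almost everywhere. Lemma 4.2 proves the claim. Call the limit $\mu_\infty$.

If $j=0$, take any $L'\in\mathcal D(L)$ and the constant map $A=I/m$. The claim is then vacuous.

*Step 2: priors on the model.* Fix $r$ and an integer $N$. Choose $\tau_1<\dots<\tau_N$ such that each $\mu_{\tau_i}$ is within $1/(2N^2)$ of $\mu_\infty$ in total variation, and such that the intervals
$$J_i=[\,e^{-r}\tau_i/m,\ 2e^r\tau_i\,]$$
are pairwise disjoint.

The matrices $K_{\tau_i}(u)$ lie in a compact set of positive definite matrices. Let $K_i(u)$ be the orthogonal projection of $K_{\tau_i}(u)$ onto a copy $g\cdot L$ of the model. If this copy is close enough to $L'$, then for all $i$ and $u$:

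- $K_i(u)$ is positive definite;
- its largest eigenvalue lies in $[\tau_i/m,\,2\tau_i]$;
- the laws of $j$-samples with parameters $K_i(u)$ and $K_{\tau_i}(u)$ are within $1/(2N^2)$ in total variation.

We may assume that the model is this copy.

*Step 3: coupling.* Let $\mathbf X^i$ be an $n$-sample with random parameter $K_i(U)$. The law of its first $j$ columns is within $N^{-2}$ of $\mu_\infty$. Couple each $\mathbf X^i$ maximally with one common variable of law $\mu_\infty$. Then, with probability at least $1-1/N$, all the $\mathbf X^i$ have the same first $j$ columns.

Call $i$ *successful* if, for every $\mathbf y$ that differs from $\mathbf X^i$ in at most $t$ columns, $T(\mathbf y)$ is defined and has its largest eigenvalue in $J_i$. If $\mathbf X^i$ and $\mathbf X^{i'}$ share their first $j$ columns, then they differ in at most $2t$ columns. So some $\mathbf y$ differs from each of them in at most $t$ columns. As the intervals are disjoint, two distinct such indices cannot both be successful.

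The expected number of successful indices is thus at most $1+N\cdot(1/N)=2$. Some $i$ is therefore successful with probability at most $2/N$. The law of $\mathbf X^i$ is a mixture, so the same bound holds under $P_K$ for some $K=K_i(u)$. For this $K$, the event $e_t(T;\mathbf X,K)\le r$ implies success. Hence
$$P_K\big(e_t(T;\mathbf X,K)\le r\big)\le 2/N .$$
Since $N$ was arbitrary, the proof is complete. ∎

### 4.3. Equivariant estimators

The next proposition completes the proofs of Theorems 1.2 and 1.4.

**Proposition 4.3.** *If $M$ is transitive, then $k(M)=q(M)$. For every model $L$, we have $k(L)=q^*(L)$.*

*Proof.* For $n\ge k(M)$, the MLE exists almost surely and is equivariant. So $q(M)\le k(M)$. Conversely, let $T$ be an equivariant estimator for sample size $n$. By transitivity, the law of $\delta(T(\mathbf X),K)$ under $P_K$ does not depend on $K$. For large $r$, the probability that this error is at most $r$ is thus a positive constant. Section 4.2 with $t=0$ gives $n\ge k(M)$.

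By (3), every degeneration $M$ of $L$ has $k(M)\le k(L)$. Hence $q^*(L)\le k(L)$.

For the reverse inequality, choose a degeneration $L'$ with $\operatorname{gcr}(L')=k(L)$. By Theorem 1.1, $L'$ has a transitive degeneration $M$. The condition $\operatorname{gcr}\le n$ is open in the Grassmannian and invariant under $\mathrm{GL}_m(\mathbb R)$. So $\operatorname{gcr}(M)\ge\operatorname{gcr}(L')$, and
$$q^*(L)\ge q(M)=k(M)\ge\operatorname{gcr}(M)\ge k(L). \qquad ∎$$

We now turn to breakdown at a fixed sample.

*Proof of Proposition 1.3.* Put $t=\lfloor(n-q)/2\rfloor$, so that $t+1=\lceil(n-q+1)/2\rceil$. For each vertex $i$, compute the trimmed MLE of the saturated model from the rows $\mathbf x[{\downarrow}i]$, and pad it with zeros to an $m\times m$ matrix. Let $R(\mathbf x)$ be the sum of these matrices. The down sets are cliques that cover $[m]$, so $R(\mathbf x)\in\mathcal S^+_{\mathcal G}$.

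By Theorem 1.1 of DKZ, the group of the model is generated by graph automorphisms and by the invertible matrices $g$ with $g_{ij}=0$ unless $j\preccurlyeq i$. The former permute the summands of $R$. The latter act on each block $\mathbf x[{\downarrow}i]$ by an invertible matrix. Hence $R$ is equivariant.

Let $T(\mathbf x)$ be the MLE $\hat K$ if it exists and $\delta(\hat K,R(\mathbf x))\le\log n$. Otherwise let $T(\mathbf x)=R(\mathbf x)$. This estimator is equivariant too.

We have $n-2t\ge|{\downarrow}i|$ for every $i$. For generic $\mathbf x$, the bounds (4) and (5), applied to each summand, show that $R(\mathbf y)$ stays in a compact subset of $\mathcal S_{\mathcal G}^+$ when at most $t$ columns are altered. The same then holds for $T(\mathbf y)$. So the breakdown point is at least $(t+1)/n$, and Proposition 3.5 of DKZ gives equality.

Now fix $K$ and let $n\to\infty$. By the uniform law of large numbers for slabs, there is a $c>0$ such that, with probability tending to one, no slab $\{x:|v^Tx|\le c\}$ with $|v|=1$ contains more than $n/4$ observations. On this event, the sample covariance of any $n-t\ge n/2$ observations is at least $c^2I/4$. It is also at most $2\mathbf X\mathbf X^T/n$. So $\delta(R(\mathbf X),K)$ is bounded in probability. As $\hat K$ is consistent, $T=\hat K$ with probability tending to one. ∎

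## 5. Graphs

### 5.1. Transitive graphs as limits

The degeneration of $C_4$ in the Introduction is an instance of a general construction. Let $\{a,b\}$ be an edge of $\mathcal G$. For each vertex $c\neq a$ that is adjacent to $b$ but not to $a$, replace the edge $\{b,c\}$ by $\{a,c\}$. Call the resulting graph $\mathcal G'$. This operation is due to Kelmans (1981).

**Proposition 5.1.** *The model $\mathcal S_{\mathcal G'}$ is a degeneration of $\mathcal S_{\mathcal G}$. Repeating the operation on edges with incomparable ends leads, after finitely many steps, to a transitive graphical model.*

*Proof.* Substitute $x_a=u$ and $x_b=u+\varepsilon v$. The forms $x_a^2,x_ax_b,x_b^2$ span the same space as $u^2,uv,v^2$. A common neighbor $c$ of $a$ and $b$ contributes the span of $ux_c$ and $vx_c$. A neighbor $c$ of only one of them contributes a form that tends to $ux_c$. So the limit is $\mathcal S_{\mathcal G'}$, with $u,v$ in the roles of $x_a,x_b$.

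If $a$ and $b$ are incomparable, they have $\alpha\ge1$ and $\beta\ge1$ neighbors outside each other's closed neighborhoods. The operation then increases the sum of the squared degrees by $2\alpha\beta$. So the process stops, and at that point every edge joins comparable vertices. ∎

Each graph reached in this way gives a lower bound on $q^*(\mathcal G)$, namely the size of its largest down set.

### 5.2. Minors

We use condition 4 of Theorem 1.4. The arguments adapt those of Laurent and Varvitsiotis (2014) for the Gram dimension.

*Proof of Theorem 1.5.* Put $n=q^*(\mathcal G)$. Deleting an edge only removes inequalities from (1). If a vertex is deleted, we extend $\Sigma$ and $A$ by zeros. So neither operation increases $q^*$.

Let $\mathcal H$ arise by contracting the edge $\{a,b\}$. Let $\iota:\mathbb R^{m-1}\to\mathbb R^m$ copy the coordinate of the contracted vertex into positions $a$ and $b$. Then $\iota^T\mathcal S_{\mathcal G}\,\iota=\mathcal S_{\mathcal H}$. The image of $\iota$ is the kernel of the matrix $K_0=(e_a-e_b)(e_a-e_b)^T$, which lies in $\bar{\mathcal S}^+_{\mathcal G}$.

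Given a positive semidefinite $\Sigma$ of size $m-1$, let $\mathbf y$ solve (1) for $\iota\Sigma\iota^T$. Taking $A=K_0$ shows that $K_0\mathbf y=0$, so $\mathbf y=\iota\mathbf y'$ for some $\mathbf y'$. Every $B\in\mathcal S_{\mathcal H}^+$ equals $\iota^TA\iota$ for some $A\in\mathcal S_{\mathcal G}$. As $A$ is positive definite on $\ker K_0$, the matrix $A+\tau K_0$ is positive definite for large $\tau$. Inequality (1) for this matrix is inequality (1) for $B$, $\Sigma$ and $\mathbf y'$. By continuity it holds for all $B\in\bar{\mathcal S}_{\mathcal H}^+$. Hence $q^*(\mathcal H)\le n$.

The bound $q^*\le\operatorname{gd}$ is immediate from condition 4.

Finally, let $K_0\in\bar{\mathcal S}^+_{\mathcal G}$ have kernel $W$ and the strong Arnold property. Choose a positive semidefinite $\Sigma$ with range $W$, and let $\mathbf y$ solve (1). As before, the columns of $\mathbf y$ lie in $W$. Every positive definite form $B$ on $W$ is the restriction of some $A\in\mathcal S_{\mathcal G}$, and $A+\tau K_0$ is positive definite for large $\tau$. Thus $\langle B,\Sigma\rangle\le\langle B,\mathbf y\mathbf y^T\rangle$ for all such $B$. This means that $\mathbf y\mathbf y^T\succeq\Sigma$, and so $n\ge\dim W$. ∎

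*Proof of Corollary 1.6.* The zero matrix shows that $\nu^=(K_s)=s$, so $q^*(K_s)=s$.

(a) A decomposable graph has treewidth one less than the size of its largest clique. So the lower and upper bounds coincide.

(b) Laurent and Varvitsiotis (2014) proved that graphs without the listed minors have Gram dimension at most $k$ and $4$, respectively. It remains to check that $\nu^=(K_{2,2,2})\ge5$. Let $\lambda$ be the indicator vector of a triangle, and take $K_0=\lambda\lambda^T$, which has a five-dimensional kernel. The strong Arnold property says that a symmetric matrix $B$ supported on the three nonedges, with $B\lambda=0$, must vanish. This holds because the triangle contains exactly one end of each nonedge.

(c) This follows from minor monotonicity and the theorems of Robertson and Seymour (1995, 2004).

(d) The $N\times N$ grid has treewidth at most $N$, which gives the upper bound. For the lower bound we use the triangular grid, following Colin de Verdière (1998). Let $\Delta_s$ have vertices $(i,p)$ with $i,p\ge0$ and $i+p<s$, and let its edges be those of the triangles $\{(i,p),(i,p+1),(i+1,p)\}$. Consider the form
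$$K_0=\sum(x_{i+1,p}-x_{i,p}-x_{i,p+1})^2,$$
summed over these triangles. Its kernel is parametrized by the $s$ coordinates $z_p=x_{0,p}$, and on the kernel
$$x_{i,p}=\sum_l\binom il z_{p+l}.$$
The form $x_{0,p}^2$ restricts to $z_p^2$. The form $x_{i,p}x_{i,p+1}$ restricts to $z_pz_{p+i+1}$ plus monomials $z_lz_{l'}$ with $|l-l'|\le i$. By induction on $i$, every quadratic monomial in the $z_p$ is a restriction of an element of $\mathcal S_{\Delta_s}$. So $\nu^=(\Delta_s)\ge s$.

The graph $\Delta_s$ is a minor of the $s\times2s$ grid: represent $(i,p)$ by the two vertices in row $i$ and columns $2p+i$ and $2p+i+1$. Taking $s=\lfloor N/2\rfloor$ proves the lower bound. The last statement now follows from the excluded grid theorem [Robertson and Seymour (1986)]. ∎

## 6. Small examples

Table 1 compares three sample sizes: $q$ for the existence of an equivariant estimator, the maximum likelihood threshold (mlt) for the almost sure existence of the MLE, and $q^*$ for uniformly bounded error. The values of mlt follow from Buhl (1993), Gross and Sullivant (2018), Blekherman and Sinn (2019) and Bernstein et al. (2024). In all rows but the last, $q^*$ equals the treewidth plus one, and the matching lower bound comes from a complete minor or from Corollary 1.6(b).

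**Table 1.** Three sample size thresholds.

| Graph | $q$ | mlt | $q^*$ |
|---|---|---|---|
| path on three vertices | 2 | 2 | 2 |
| complete graph $K_m$ | $m$ | $m$ | $m$ |
| cycle $C_m$, $m\ge4$ | 1 | 3 | 3 |
| $3\times3$ grid | 1 | 3 | 4 |
| $K_{2,2,2}$ | 1 | 4 | 5 |
| $K_{5,5}$ | 1 | 4 | 6 |
| $N\times N$ grid, $N\ge2$ | 1 | 3 | between $\lfloor N/2\rfloor$ and $N+1$ |

## 7. What's next

Theorem 1.2 reduces the questions of sample size and breakdown, for arbitrary linear concentration models, to transformation families. Three problems remain.

First, we have no closed combinatorial formula for $q^*(\mathcal G)$ valid for all graphs. We know of no graph for which $\nu^=(\mathcal G)<\operatorname{gd}(\mathcal G)$, and equality of these two parameters would identify $q^*$ with both.

Second, the bound in Theorem 1.2(a) comes from compactness, so its dependence on the graph is not explicit. The trimmed MLE also involves a search over subsets, and an efficiently computable estimator with the same uniform breakdown point would be useful.

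Third, our results do not determine the classical maximum likelihood threshold of a single graph, or the complexity of computing it. They show that its maximum over all degenerations is $q^*$, and that this maximum decides whether the model can be estimated with uniformly bounded error.

## References

Benzécri, J.-P. (1960). Sur les variétés localement affines et localement projectives. *Bull. Soc. Math. France* **88** 229–332.

Bernstein, D. I., Dewar, S., Gortler, S. J., Nixon, A., Sitharam, M. and Theran, L. (2024). Maximum likelihood thresholds via graph rigidity. *Ann. Appl. Probab.* **34**. arXiv:2108.02185.

Blekherman, G. and Sinn, R. (2019). Maximum likelihood threshold and generic completion rank of graphs. *Discrete Comput. Geom.* **61** 303–324.

Bochnak, J., Coste, M. and Roy, M.-F. (1998). *Real Algebraic Geometry*. Springer, Berlin.

Buhl, S. L. (1993). On the existence of maximum likelihood estimators for graphical Gaussian models. *Scand. J. Stat.* **20** 263–270.

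Carbery, A. and Wright, J. (2001). Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\mathbb R^n$. *Math. Res. Lett.* **8** 233–248.

Colin de Verdière, Y. (1998). Multiplicities of eigenvalues and tree-width of graphs. *J. Combin. Theory Ser. B* **74** 121–146.

Davies, P. L. and Gather, U. (2005). Breakdown and groups. *Ann. Statist.* **33** 977–1035.

Dempster, A. P. (1972). Covariance selection. *Biometrics* **28** 157–175.

Devroye, L., Mehrabian, A. and Reddad, T. (2020). The minimax learning rates of normal and Ising undirected graphical models. *Electron. J. Stat.* **14** 2338–2361.

Draisma, J., Kuhnt, S. and Zwiernik, P. (2013). Groups acting on Gaussian graphical models. *Ann. Statist.* **41** 1944–1969.

Gross, E. and Sullivant, S. (2018). The maximum likelihood threshold of a graph. *Bernoulli* **24** 386–407.

Kelmans, A. K. (1981). On graphs with randomly deleted edges. *Acta Math. Acad. Sci. Hungar.* **37** 77–88.

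Laurent, M. and Varvitsiotis, A. (2014). A new graph parameter related to bounded rank positive semidefinite matrix completions. *Math. Program.* **145** 291–325.

Letac, G. and Massam, H. (2007). Wishart distributions for decomposable graphs. *Ann. Statist.* **35** 1278–1323.

Robertson, N. and Seymour, P. D. (1986). Graph minors. V. Excluding a planar graph. *J. Combin. Theory Ser. B* **41** 92–114.

Robertson, N. and Seymour, P. D. (1995). Graph minors. XIII. The disjoint paths problem. *J. Combin. Theory Ser. B* **63** 65–110.

Robertson, N. and Seymour, P. D. (2004). Graph minors. XX. Wagner's conjecture. *J. Combin. Theory Ser. B* **92** 325–357.

Rousseeuw, P. J. (1985). Multivariate estimation with high breakdown point. In *Mathematical Statistics and Applications, Vol. B* 283–297. Reidel, Dordrecht.

Uhler, C. (2012). Geometry of maximum likelihood estimation in Gaussian graphical models. *Ann. Statist.* **40** 238–261.

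van den Dries, L. (1998). *Tame Topology and O-minimal Structures*. Cambridge Univ. Press, Cambridge.

van der Holst, H. (2003). Two tree-width-like graph invariants. *Combinatorica* **23** 633–651.
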